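\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{A short proof of the classification of blocks with
defect group $C_2\times C_2\times C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Eaton's classification, up to Morita and derived
equivalence, of the blocks whose defect groups are elementary abelian of order
$8$. The main step is a formula for a central involution of a block as a
quotient of two class sums. The reduction to quasisimple groups then needs no
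stable equivalences or perfect isometries, and no advance knowledge of the
number of characters in the block.
\end{abstract}

\section{Introduction}

We fix a $2$-modular system $(K,\cO,k)$ in which $\cO$ is complete, $k$ is
algebraically closed and $K$ is a splitting field for every group that occurs.
Blocks are block algebras of $\cO G$ for finite groups $G$, and all
equivalences are $\cO$-linear. The letter $D$ always denotes an elementary
abelian group of order $8$.

Blocks with Klein four defect groups form three Morita equivalence
classes~\cite{li94}. The blocks with defect group $D$ were classified by
Eaton~\cite{ea16}, starting from the work of Eaton, Kessar, K\"ulshammer and
Sambale on quasisimple groups~\cite{ekks}. His theorem has been extended to
abelian defect groups of rank three and four~\cite{el18,el23}, and there are
related classifications under hypotheses on the inertial
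quotient~\cite{mck,zz}. Hu, Zhang and Zhou~\cite{hzz} treat abelian defect
groups with Klein four hyperfocal subgroup, which covers classes (ii) and (iii)
below. They do so by gluing endopermutation modules to obtain a stable
equivalence for the hyperfocal subalgebra. None of these later results is used
here.

We keep Eaton's strategy of reducing a minimal counterexample to a quasisimple
group, and simplify each of the three passages on which it depends.
\begin{itemize}
\item To pass to a subgroup of index two, \cite{ea16} constructs a graded
central involution from a stable equivalence and a perfect isometry supplied
by~\cite{kkl}. We write the involution down (Proposition~\ref{indextwo}). This
construction is, as far as we know, new.
\item To factor out a central involution, \cite{ea16} combines the
determination of the source algebras of Klein four blocks~\cite{cekl} with
Puig's work on central extensions~\cite{pu01}. We lift one idempotent
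(Proposition~\ref{central}).
\item To pass to a subgroup of odd index, \cite{ea16} uses the Clifford theory
of~\cite{da73,ku90}, the character degrees of the Ree groups, and the theorem
of~\cite{kkl} that every block with defect group $D$ has eight irreducible
characters. We twist by linear characters (Lemma~\ref{odd}), and count
characters only in a case where the count is elementary.
\end{itemize}
Thus we quote neither \cite{kkl} nor \cite{cekl}, each of which is itself an
application of the classification of finite simple groups. The classification
still enters through~\cite{ekks} and the Schreier conjecture. Like~\cite{ea16},
we also take from the literature the equivalences between the blocks of a few
specific groups.

Let $B$ be a block of $\cO G$ with defect group $D$, and let $(D,e)$ be a
maximal $B$-Brauer pair. We regard the \emph{inertial quotient}
$E=N_G(D,e)/C_G(D)$ as a subgroup of $\Aut(D)\cong GL_3(2)$. It has odd order,
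so up to conjugacy it is one of $1$, $C_3$, $C_7$ and $C_7\rtimes C_3$.

\begin{theorem}[Eaton]\label{main}
The blocks with defect group $D\cong C_2\times C_2\times C_2$ form exactly eight
Morita equivalence classes. These are represented by the principal blocks of the
following groups, and every block in a class has the inertial quotient shown.
\begin{center}
\begin{tabular}{rll}
 & group & inertial quotient\\ \hline
(i) & $D$ & $1$\\
(ii) & $D\rtimes C_3\cong C_2\times A_4$ & $C_3$\\
(iii) & $C_2\times A_5$ & $C_3$\\
(iv) & $D\rtimes C_7$ & $C_7$\\
(v) & $SL_2(8)$ & $C_7$\\
(vi) & $D\rtimes(C_7\rtimes C_3)$ & $C_7\rtimes C_3$\\
(vii) & $J_1$ & $C_7\rtimes C_3$\\
(viii) & ${}^2G_2(3)\cong\Aut(SL_2(8))$ & $C_7\rtimes C_3$
\end{tabular}
\end{center}
Two blocks with defect group $D$ are derived equivalent precisely when their
inertial quotients are isomorphic.
\end{theorem}

A block has the same inertial quotient as its Brauer correspondent, so we
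recover the following case of Brou\'e's conjecture.

\begin{corollary}
A block of $\cO G$ with defect group $D$ is derived equivalent to its Brauer
correspondent in $\cO N_G(D)$.
\end{corollary}

\section{Quoted results}

Our references for general block theory are~\cite{li18,na98}. We write $1_B$
for the identity of a block $B$, and $k(B)$ and $l(B)$ for its numbers of
irreducible ordinary and Brauer characters. Suppose that $B$ has defect group
$D$ and covers a $G$-stable block $b$ of a normal subgroup $N$. Then $D\cap N$
is a defect group of $b$, and if $G/N$ is a $2$-group, then $1_B=1_b$ and
$G=ND$. A block with abelian defect groups is nilpotent if and only if its
inertial quotient is trivial.

If $7$ divides $|E|$, then $E$ is transitive on the involutions of $D$. If
$|E|=3$, then $D=[D,E]\times C_D(E)$. The two factors have orders $4$ and $2$,
and are the only proper non-trivial $E$-invariant subgroups.

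In the next three propositions $B$ is a block of $\cO G$ with maximal Brauer
pair $(D,e)$ and inertial quotient $E$. For an involution $u\in D$, let $b_u$
be the block of $\cO C_G(u)$ determined by $(D,e)$. It has defect group $D$ and
inertial quotient $C_E(u)$, of order $1$ or $3$.

\begin{proposition}[Brauer~\cite{br68,br71}; see also~\cite{sa14}]
\label{brauer}\leavevmode
\begin{enumerate}
\item[(a)] $k(B)-l(B)=\sum_u l(b_u)$, where $u$ runs over representatives of
the $E$-orbits of involutions in $D$. Moreover $l(b_u)=|C_E(u)|$.
\item[(b)] Suppose that $C_E(u)=1$, and let $\varphi_u$ be the irreducible
Brauer character of $b_u$. For $\chi\in\Irr(B)$ we have
$\chi(u1_{b_u})=d^u_\chi\,\varphi_u(1)$, where the generalised decomposition
numbers $d^u_\chi$ are non-zero integers with $\sum_\chi (d^u_\chi)^2=8$. The
integer $n_u=|G:C_G(u)|\,\varphi_u(1)$ has the same $2$-part as $|G:D|$.
\end{enumerate}
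\end{proposition}

In (a) the value of $l(b_u)$ comes from nilpotent blocks if $C_E(u)=1$, and
otherwise from Brauer's count for the Klein four block of
$C_G(u)/\langle u\rangle$ dominated by $b_u$. The last assertion of (b) says
that $\varphi_u$ has height zero.

\begin{proposition}[{\cite[\S\S6.4, 8.7]{li18}}]\label{source}
Let $i$ be a source idempotent of $B$ associated with $(D,e)$, and let $A=iBi$,
with $D$ embedded by $u\mapsto ui$. Then
\begin{enumerate}
\item[(a)] $BiB=B$;
\item[(b)] the $A$-$A$-bimodule $A$ is a direct summand of
$A\otimes_{\cO D}A$;
\item[(c)] $A$ has an $\cO$-basis $\Omega$ permuted by left and right
multiplication by $D$, and $u\omega=\omega v$, with $\omega\in\Omega$ and
$u,v\in D$, implies that $u$ and $v$ are $E$-conjugate.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{reduce}
Let $B$ cover a block $b$ of a normal subgroup $N$.
\begin{enumerate}
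\item[(a)] {\rm (Fong--Reynolds)} $B$ is Morita equivalent to a block of the
stabiliser of $b$ with defect groups isomorphic to $D$.
\item[(b)] {\rm (\cite{kp90})} If $b$ is $G$-stable and nilpotent, then $B$ is
Morita equivalent to a block, with defect groups isomorphic to $D$, of a group
which has a central subgroup of odd order and of index $|G:N|\,|D\cap N|$.
\item[(c)] {\rm (\cite{ku85})} If $D\lhd G$, then $B$ is Morita equivalent to
$\cO(D\rtimes E)$.
\end{enumerate}
\end{proposition}

No twisting is needed in (c), because the Sylow subgroups of $E$ are cyclic.

\begin{proposition}[\cite{li94}]\label{klein}
A block with Klein four defect groups is Morita equivalent to the principal
block of $C_2\times C_2$, $A_4$ or $A_5$. Hence its tensor product with
$\cO C_2$ lies in one of the classes (i)--(iii).
\end{proposition}

The list of~\cite{ekks}, specialised to defect group $D$, is written out
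in~\cite[Section 2]{ea16}. We need it only for groups with centre of odd order.

\begin{proposition}[\cite{ekks}]\label{quasisimple}
Let $L$ be quasisimple with centre of odd order, and let $b$ be a non-nilpotent
block of $\cO L$ with defect group $D$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is $SL_2(8)$, $J_1$ or ${}^2G_2(3^{2m+1})$ with $m\geq1$ and $b$
is principal, or $L$ is $Co_3$ and $b$ is its unique block of defect three;
\item[(b)] $b$ lies in class (ii) or (iii).
\end{enumerate}
\end{proposition}

\begin{proposition}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] {\rm (\cite[Example 3.3]{ok97}, \cite{kmn})} The principal blocks of
the groups ${}^2G_2(3^{2m+1})$ and the block of $Co_3$ of defect three lie in
class (viii).
\item[(b)] {\rm (\cite{ri96,ro95,ok97}; see~\cite[\S6.2]{cr13})} The principal
blocks of $A_5$ and $SL_2(8)$ are derived equivalent to $\cO A_4$ and
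$\cO(D\rtimes C_7)$ respectively. Those of $J_1$ (by work of Gollan and
Okuyama) and of $\Aut(SL_2(8))$ are derived equivalent to
$\cO(D\rtimes(C_7\rtimes C_3))$.
\end{enumerate}
\end{proposition}

The equivalences in (b) are splendid, so they hold over $\cO$ as well as over
$k$ by~\cite{ri96}.

\section{Preliminary results}

Until Lemma~\ref{odd}, $B$ is a block of $\cO G$ with defect group $D$ and
inertial quotient $E$. We begin with a classical count (compare~\cite{la81}).

\begin{lemma}\label{count}
According as $|E|=1,3,7$ or $21$, we have $k(B)-l(B)=7,5,1$ or $3$. In
particular, derived equivalent blocks with defect group $D$ have isomorphic
inertial quotients. If $|E|=3$, then $l(B)=3$, and $d^u_\chi=\pm1$ for all
$\chi\in\Irr(B)$ and all $u\in D\setminus C_D(E)$.
\end{lemma}

\begin{proof}
The four values are read off from Proposition~\ref{brauer}(a), and $k(B)$ and
$l(B)$ are derived invariants. Let $|E|=3$ and $u\notin C_D(E)$. Then
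$k(B)\geq6$, so $\sum_\chi(d^u_\chi)^2=8$ is a sum of at least six non-zero
squares. Each must be $1$, whence $k(B)=8$ and $l(B)=3$.
\end{proof}

Over $k$ the next result is a case of a theorem of Koshitani and
K\"ulshammer~\cite{kk96}, who reduce it to finding a graded central unit. For
the problem over $\cO$ see~\cite{wa00}, \cite[Section 3]{ea16} and~\cite{el18}.

\begin{proposition}\label{indextwo}
Suppose that $B$ is not nilpotent and covers a $G$-stable block $b$ of a
subgroup $N$ of index two. Then $b$ has Klein four defect groups and
$B\cong b\otimes_{\cO}\cO C_2$.
\end{proposition}

\begin{proof}
As $G=ND$, the defect group $D\cap N$ of $b$ has order four. It is
$E$-invariant, so $|E|=3$ and $D\cap N=[D,E]$. Let $C_D(E)=\langle x\rangle$
and choose $1\neq y\in D\cap N$. Then $B=b\oplus bx$ is graded by $G/N$, and
neither $y$ nor $xy$ is fixed by $E$. For $u\in\{y,xy\}$ put
\[
 t_u=1_B\Tr_{C_G(u)}^G(u1_{b_u})\in Z(B).
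\]
A block idempotent is a linear combination of elements of odd order, and all
such elements lie in $N$. Hence $t_y\in b$ and $t_{xy}\in bx$.

By Proposition~\ref{brauer}(b) and Lemma~\ref{count}, the central character of
any $\chi\in\Irr(B)$ satisfies
\[
 \omega_\chi(t_u)=\frac{|G:C_G(u)|\,\chi(u1_{b_u})}{\chi(1)}
 =\pm\frac{n_u}{\chi(1)}.
\]
This is a unit of $\cO$ when $\chi$ has height zero, so $t_u$ is a unit of the
local ring $Z(B)$. Also $n_y/n_{xy}$ is a unit of $\cO$. We may therefore define
\[
 z=\frac{n_y}{n_{xy}}\;t_{xy}\,t_y^{-1}\in Z(B)\cap bx .
\]
Now $\omega_\chi(z)=\pm1$ for every $\chi\in\Irr(B)$, so $z^2=1_B$. It follows
that $bx=bz$ and $B=b\oplus bz\cong b\otimes_{\cO}\cO C_2$.
\end{proof}

If $G$ has a central involution, the subgroup of index two may be missing, but
the block splits all the same. This is a special case of known
results~\cite{fan,kow}. We give a direct proof, in the spirit of the lifting
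arguments of~\cite{kow,pu01}.

\begin{proposition}\label{central}
Suppose that $x\in Z(G)$ is an involution. Then $\overline B=B/(x-1)B$ is a
block of $G/\langle x\rangle$ with Klein four defect groups, and $B$ is Morita
equivalent to $\overline B\otimes_{\cO}\cO\langle x\rangle$.
\end{proposition}

\begin{proof}
The first assertion is standard. Let $A$ and $\Omega$ be as in
Proposition~\ref{source}, and use bars for reduction modulo $x-1$, which lies
in the radical of $\cO\langle x\rangle$. By Proposition~\ref{source}(a) it
suffices to show that $A\cong\overline A\otimes_{\cO}\cO\langle x\rangle$.

By Maschke's theorem $D=P\times\langle x\rangle$ with $P$ invariant under $E$.
Multiplication by $x$ fixes no $P\times P$-orbit on $\Omega$. Indeed,
$x\omega=u\omega v$ with $u,v\in P$ would give $ux\omega=\omega v$, although
$ux\notin P$ is not $E$-conjugate to $v$. Choosing one orbit from each pair
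interchanged by $x$, we obtain an $\cO P$-$\cO P$-subbimodule $A_0$ with
$A=A_0\oplus xA_0$. It maps isomorphically onto $\overline A$, and is free as a
left $\cO P$-module by Proposition~\ref{source}(c).

Consider the $A$-$\overline A$-bimodule $X=A\otimes_{\cO P}\overline A$, which
is free as a left $A$-module. Evaluation at $1\otimes1$ identifies its bimodule
endomorphisms with the elements of $X$ that commute with $P$. The same holds
for $\overline X=\overline A\otimes_{\cO P}\overline A$. The inclusion of $A_0$
splits $X\to\overline X$ as a map of $\cO P$-$\cO P$-bimodules, so
$\End(X)\to\End(\overline X)$ is surjective. By Proposition~\ref{source}(b),
$\overline A$ is a direct summand of $\overline X$. Lifting the corresponding
idempotent gives a direct summand $M$ of $X$ with
$\overline M\cong\overline A$ as bimodules.

Let $m\in M$ lift $1\in\overline A$. Since $M$ is a projective left $A$-module,
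Nakayama's lemma shows that $M$ is free with basis $m$. The rule
$ma=\theta(a)m$ therefore defines an algebra homomorphism
$\theta:\overline A\to A$, and $\theta$ is a section of $A\to\overline A$. The
induced homomorphism $\overline A\otimes_{\cO}\cO\langle x\rangle\to A$ is
surjective by Nakayama's lemma, and both sides have the same $\cO$-rank.
\end{proof}

The last lemma is an elementary part of the theory of isomorphic
blocks~\cite{al76,da73,ku90}.

\begin{lemma}\label{odd}
Let $N\lhd G$ with $G/N$ abelian of odd order, and let $B$ cover a $G$-stable
block $b$ of $\cO N$. Let $\Lambda=\Irr(G/N)$ act on the algebra $\cO G$ by
${}^\lambda g=\lambda(g)g$.
\begin{enumerate}
\item[(a)] The blocks covering $b$ form one $\Lambda$-orbit, and so are all
isomorphic.
\item[(b)] If $B$ has trivial stabiliser in $\Lambda$, then $B\cong b$.
\item[(c)] If $|G:N|$ is prime and $l(B)=l(b)=3$, then $B\cong b$.
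\end{enumerate}
\end{lemma}

\begin{proof}
The $\Lambda$-fixed subalgebra is $\cO N$. The sum of the orbit of $1_B$ is
thus a non-zero central idempotent of $b$, and so equals $1_b$. This
proves~(a). In (b), the homomorphism $b\to B$, $a\mapsto a1_B$, has inverse
$c\mapsto\sum_{\lambda\in\Lambda}{}^\lambda c$.

For (c) put $w=|G:N|$. If (b) does not apply, then $B$ is the only block
covering $b$. Since $w$ is odd, $G/N$ either fixes the three irreducible Brauer
characters of $b$ or permutes them transitively. Clifford theory gives
$l(B)=3w$ or $l(B)=1$ respectively, contrary to hypothesis.
\end{proof}

\section{Proof of the main theorem}

Suppose that some block $B$ of $\cO G$ with defect group $D$ lies in none of
the classes (i)--(viii). Write $Z=O_{2'}(Z(G))$, and choose $B$ so that
$(|G:Z|,|G|)$ is lexicographically minimal. By Proposition~\ref{reduce}(c), $D$
is not normal in $G$. By Proposition~\ref{reduce}(a), $B$ covers just one block
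of each normal subgroup $N$. We call it $b_N$. We claim that
\begin{equation}\label{star}
 \text{if $b_N$ is nilpotent, then } N\leq ZO_2(G).\tag{$*$}
\end{equation}
Indeed $b_{NZ}$ is nilpotent too, so we may assume $Z\leq N$.
Proposition~\ref{reduce}(b) and minimality give $|N:Z|\leq|D\cap N|$. Hence
$N=Z\times(D\cap N)$, proving the claim. In particular $B$ is not nilpotent.
Propositions~\ref{indextwo}, \ref{central} and~\ref{klein} now show that $G$
has no subgroup of index two and no central involution.

\medskip\noindent
\emph{Step 1. $O_2(G)=1$.}
Otherwise $|O_2(G)|\geq4$, as $G$ has no central involution. The normal
subgroup $N=C_G(O_2(G))$ contains $D$. The inertial quotient of $b_N$
centralises $O_2(G)$, so it is trivial. Then $D\leq O_2(G)$ by~\eqref{star}, a
contradiction.

\medskip\noindent
\emph{Step 2. $G$ has a unique component $L$, and $C_G(L)=Z$.}
By Step 1 and \eqref{star}, the Fitting subgroup of $G$ is $Z$. Since $G\neq Z$,
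there are components $L_1,\dots,L_t$ with $t\geq1$. Their product has centre of
odd order, so the block of this product covered by $B$ may be identified with a
block $b_1\otimes\dots\otimes b_t$ of $L_1\times\dots\times L_t$. The defects
of the $b_j$ add up to at most three, so at most one of them exceeds one. The
product $N$ of those $L_j$ for which $b_j$ has defect at most one is normal in
$G$, and $b_N$ is nilpotent. By \eqref{star} there are no such $L_j$. Hence
$t=1$. Writing $L=L_1$, the generalised Fitting subgroup $LZ$ contains its
centraliser, so $C_G(L)=Z$.

Note that $Z(L)$ has odd order, that $b_L$ is not nilpotent, and that $G/LZ$
embeds in $\Out(L)$.

\medskip\noindent
\emph{Step 3. $(L,b_L)$ is not listed in Proposition~\ref{quasisimple}(a).}
If $L$ is $J_1$ or $Co_3$, then $\Out(L)=1$. So $G=L\times Z$ and $B\cong b_L$,
which lies in class (vii) or (viii) by Proposition~\ref{known}(a).

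In the remaining cases $b_L$ is principal and $G/Z=L\rtimes\langle g\rangle$
for a field automorphism $g$ of odd order. Then $G/L$ has odd order, and is
abelian because it is cyclic modulo a central subgroup. By Lemma~\ref{odd}(a),
$B$ is isomorphic to the principal block of $G$, and hence to the principal
block $B_0$ of $G/Z$. For $L=SL_2(8)$ this is (v) or (viii).

If $L$ is a Ree group, we argue as in~\cite{al76}. The element $g$ centralises
the subgroup ${}^2G_2(3)$, which contains a Sylow $2$-subgroup of $G/Z$. So the
conjugacy class of $g$ has odd length $h$. For a non-trivial linear character
$\lambda$ of $(G/Z)/L$, the central character $\omega_\lambda$ takes the value
$h\lambda(g)$ on this class sum, and $h\lambda(g)\not\equiv h$ modulo
$J(\cO)$. Thus $\lambda$ does not lie in $B_0$. By Lemma~\ref{odd}(b) we have
$B_0\cong b_L$, which lies in class (viii). Each case contradicts the choice
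of $B$.

\medskip\noindent
\emph{Step 4. If $L\leq H\lhd G$ and $D\leq H$, then $l(b_H)=3$.}
By \eqref{star} the inertial quotient of $b_H$ is non-trivial. By
Lemma~\ref{count} it suffices to show that it leaves invariant a proper
non-trivial subgroup of $D$, for it then has order three. If $D\not\leq L$, then
$D\cap L$ is such a subgroup.

Suppose that $D\leq L$. By Step 3 and Proposition~\ref{quasisimple}, $b_L$ lies
in class (ii) or (iii), so it has inertial quotient $C_3$ by Lemma~\ref{count}.
Let $(D,f)$ be a maximal $b_H$-Brauer pair, and let $e$ be a block of $C_L(D)$
covered by $f$. Since $\Br_D(1_{b_L})f=f$, the pair $(D,e)$ is a maximal
$b_L$-Brauer pair. The blocks of $C_L(D)$ covered by $f$ are
$C_H(D)$-conjugate, so
\[
 N_H(D,f)\leq C_H(D)\,N_H(D,e).
\]
The right-hand side normalises $C_D(N_L(D,e))$, which has order two.

\medskip\noindent
\emph{Step 5. The contradiction.}
By Step 3 and Proposition~\ref{quasisimple} we have $G\neq L$. The Schreier
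conjecture shows that $G/L$ is solvable, so there is a normal subgroup
$N\geq L$ of prime index in $G$. This index is odd, so $b_N$ has defect
group~$D$. Step 4 gives $l(B)=l(b_N)=3$, and so $B\cong b_N$ by
Lemma~\ref{odd}(c). But $|N:O_{2'}(Z(N))|\leq|G:Z|$ and $|N|<|G|$, contradicting
minimality.

\medskip
Every block with defect group $D$ therefore lies in one of the classes
(i)--(viii). The principal blocks of the eight groups have the stated inertial
quotients, as one sees from their Sylow normalisers. By Lemma~\ref{count} so do
all blocks Morita equivalent to them. The known decomposition
matrices~\cite{gap} give the following traces for the Cartan matrices.
\begin{center}
\begin{tabular}{l|c|cc|cc|ccc}
class & (i) & (ii) & (iii) & (iv) & (v) & (vi) & (vii) & (viii)\\ \hline
$|E|$ & 1 & 3 & 3 & 7 & 7 & 21 & 21 & 21\\
trace & 8 & 12 & 16 & 14 & 26 & 14 & 24 & 22
\end{tabular}
\end{center}
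Hence the eight classes are distinct. Finally, classes with the same inertial
quotient are derived equivalent by Proposition~\ref{known}(b), after tensoring
with $\cO C_2$ in the case of (ii) and (iii). The converse is part of
Lemma~\ref{count}. This proves Theorem~\ref{main}. \qed

\begin{thebibliography}{99}\small

\bibitem{al76} J.~L.~Alperin, Isomorphic blocks, \emph{J. Algebra} 43 (1976),
694--698.

\bibitem{br68} R.~Brauer, On blocks and sections in finite groups II,
\emph{Amer. J. Math.} 90 (1968), 895--925.

\bibitem{br71} R.~Brauer, Some applications of the theory of blocks of
characters of finite groups IV, \emph{J. Algebra} 17 (1971), 489--521.

\bibitem{cekl} D.~A.~Craven, C.~W.~Eaton, R.~Kessar and M.~Linckelmann, The
structure of blocks with a Klein four defect group, \emph{Math. Z.} 268 (2011),
441--476.

\bibitem{cr13} D.~A.~Craven and R.~Rouquier, Perverse equivalences and
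Brou\'e's conjecture, \emph{Adv. Math.} 248 (2013), 1--58.

\bibitem{da73} E.~C.~Dade, Block extensions, \emph{Illinois J. Math.} 17
(1973), 198--272.

\bibitem{ea16} C.~W.~Eaton, Morita equivalence classes of $2$-blocks of defect
three, \emph{Proc. Amer. Math. Soc.} 144 (2016), 1961--1970; arXiv:1409.5701.
We refer to the version of September 2014.

\bibitem{ekks} C.~W.~Eaton, R.~Kessar, B.~K\"ulshammer and B.~Sambale,
$2$-blocks with abelian defect groups, \emph{Adv. Math.} 254 (2014), 706--735.

\bibitem{el18} C.~W.~Eaton and M.~Livesey, Classifying blocks with abelian
defect groups of rank $3$ for the prime $2$, arXiv:1709.04331.

\bibitem{el23} C.~W.~Eaton and M.~Livesey, Morita equivalence classes of
$2$-blocks with abelian defect groups of rank $4$, arXiv:2310.05734.

\bibitem{fan} Y.~Fan, Relative local control and the block source algebras,
\emph{Sci. China Ser. A} 40 (1997), 785--798.

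\bibitem{gap} The GAP Group, \emph{GAP -- Groups, Algorithms, and Programming},
character table library.

\bibitem{hzz} X.~Hu, K.~Zhang and Y.~Zhou, Hyperfocal subalgebras of hyperfocal
abelian Frobenius blocks, arXiv:2602.20613.

\bibitem{kkl} R.~Kessar, S.~Koshitani and M.~Linckelmann, Conjectures of
Alperin and Brou\'e for $2$-blocks with elementary abelian defect groups of
order $8$, \emph{J. Reine Angew. Math.} 671 (2012), 85--130.

\bibitem{kk96} S.~Koshitani and B.~K\"ulshammer, A splitting theorem for
blocks, \emph{Osaka J. Math.} 33 (1996), 343--346.

\bibitem{kmn} S.~Koshitani, J.~M\"uller and F.~Noeske, Brou\'e's abelian defect
group conjecture holds for the sporadic simple Conway group $Co_3$,
\emph{J. Algebra} 348 (2011), 354--380.

\bibitem{ku85} B.~K\"ulshammer, Crossed products and blocks with normal defect
groups, \emph{Comm. Algebra} 13 (1985), 147--168.

\bibitem{ku90} B.~K\"ulshammer, Morita equivalent blocks in Clifford theory of
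finite groups, \emph{Ast\'erisque} 181--182 (1990), 209--215.

\bibitem{kow} B.~K\"ulshammer, T.~Okuyama and A.~Watanabe, A lifting theorem
with applications to blocks and source algebras, \emph{J. Algebra} 232 (2000),
299--309.

\bibitem{kp90} B.~K\"ulshammer and L.~Puig, Extensions of nilpotent blocks,
\emph{Invent. Math.} 102 (1990), 17--71.

\bibitem{la81} P.~Landrock, On the number of irreducible characters in a
$2$-block, \emph{J. Algebra} 68 (1981), 426--442.

\bibitem{li94} M.~Linckelmann, The source algebras of blocks with a Klein four
defect group, \emph{J. Algebra} 167 (1994), 821--854.

\bibitem{li18} M.~Linckelmann, \emph{The block theory of finite group algebras},
Volumes I and II, Cambridge University Press, 2018.

\bibitem{mck} E.~McKernon, $2$-blocks whose defect group is homocyclic and whose
inertial quotient contains a Singer cycle, arXiv:1912.03222.

\bibitem{na98} G.~Navarro, \emph{Characters and blocks of finite groups},
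Cambridge University Press, 1998.

\bibitem{ok97} T.~Okuyama, Some examples of derived equivalent blocks of finite
groups, preprint, 1997.

\bibitem{pu01} L.~Puig, Source algebras of $p$-central group extensions,
\emph{J. Algebra} 235 (2001), 359--398.

\bibitem{ri96} J.~Rickard, Splendid equivalences: derived categories and
permutation modules, \emph{Proc. London Math. Soc.} 72 (1996), 331--358.

\bibitem{ro95} R.~Rouquier, From stable equivalences to Rickard equivalences
for blocks with cyclic defect, in \emph{Groups '93 Galway/St Andrews}, Vol.~2,
Cambridge University Press, 1995, 512--523.

\bibitem{sa14} B.~Sambale, \emph{Blocks of finite groups and their invariants},
Lecture Notes in Math. 2127, Springer, 2014.

\bibitem{wa00} A.~Watanabe, A remark on a splitting theorem for blocks with
abelian defect groups, \emph{RIMS K\^oky\^uroku} 1140 (2000).

\bibitem{zz} Q.~Zhou and K.~Zhang, $2$-blocks with abelian defect groups and
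inertial quotient of prime order, arXiv:2604.09974.

\end{thebibliography}

\end{document}
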